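\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Cal}{\widetilde{\mathit{Cal}}_U}

\begin{document}

\title{A short proof of the Calabi property\\ of the nonlinear Maslov index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of Ben Simon's theorem that the asymptotic
nonlinear Maslov index of a Hamiltonian isotopy of $M=\mathbb{C}P^{n-1}$ with
displaceable support is $-\frac{n}{2\pi\vol(M)}$ times its Calabi invariant.
We represent the lifted isotopy by an iterated Hopf loop followed by a path
which meets the discriminant with one sign only. Unlike the earlier proofs,
this needs neither Givental's quasimorphism inequality nor a general position
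argument.
\end{abstract}

\section{Introduction and results}

\subsection{The nonlinear Maslov index}

Let $\langle\cdot,\cdot\rangle$ be the real scalar product on $\mathbb{C}^n$
and put $\lambda_z(v)=\langle iz,v\rangle$. The restriction $\alpha$ of
$\lambda$ to $S^{2n-1}$ is the standard contact form, with Reeb flow $e^{it}$.
Write $\mathcal{C}$ for the identity component of the group of odd
contactomorphisms of the sphere, and $\widetilde{\mathcal{C}}$ for its
universal cover. The \emph{Hamiltonian} of a path $\{g_t\}$ in $\mathcal{C}$
is $K_t=\alpha(\dot g_t\circ g_t^{-1})$.

Givental's \emph{nonlinear Maslov index}
$\mu:\widetilde{\mathcal{C}}\to\mathbb{R}$ measures how a path crosses the
discriminant, the set of maps having a fixed point at which they preserve
$\alpha$ (see~\cite{G}). We recall its definition in Section~\ref{prelim}.
As in~\cite{BS}, we scale it so that the Hopf loop
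$\{e^{2\pi it}\}_{t\in[0,1]}$ has index $n$. The \emph{asymptotic} index is
$$m(g)=\lim_{j\to\infty}\frac{\mu(g^j)}{j}\,.$$

\subsection{The pullback of $m$}

Let $M=\mathbb{C}P^{n-1}$ carry the Fubini--Study form $\omega$, let
$\vol(M)=\int_M\omega^{n-1}$, and let $p:S^{2n-1}\to M$ be the Hopf map.
Denote by $\widetilde G$ the universal cover of $G=Ham(M)$.

Given a Hamiltonian $F_t$ on $M$, $t\in[0,1]$, we write $\hat f_t$ for the
contact flow of $p^*F_t$. This flow preserves $\alpha$, commutes with the Reeb
flow, and covers the Hamiltonian flow $f_t$ of $F_t$. Put
$$c(t)=-\frac{1}{\vol(M)}\int_M F_t\,\omega^{n-1},$$
so that $F_t+c(t)$ has mean zero. The contact flow of $p^*F_t+c(t)$ is
\begin{equation}\label{lift}
\tilde f_t=e^{i\int_0^t c}\,\hat f_t\,.
\end{equation}
Sending the class $[f]$ of $\{f_t\}$ to the class of $\{\tilde f_t\}$ defines
a homomorphism $\iota:\widetilde G\to\widetilde{\mathcal{C}}$, and we set
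$\iota^*m=m\circ\iota$.

\subsection{The Calabi property}

For an open set $U\subset M$, the classes generated by Hamiltonians supported
in $U$ form a subgroup $\widetilde G_U\subset\widetilde G$. It carries the
\emph{Calabi homomorphism}
$$\Cal([f])=\int_0^1dt\int_MF_t\,\omega^{n-1}.$$
Our aim is to reprove the main result of~\cite{BS}.

\begin{theorem}[Ben Simon]\label{main}
Suppose that $h(U)\cap U=\varnothing$ for some $h\in G$. Then every
$[f]\in\widetilde G_U$ satisfies
$$\iota^*m([f])=-\frac{n}{2\pi\vol(M)}\,\Cal([f])\,.$$
\end{theorem}

The proof occupies Section~\ref{proof}. That $m$ is a quasimorphism is a
separate theorem of~\cite{BS}, which we neither use nor reprove.

\medskip
\noindent\textbf{Remark.} The constant reflects two conventions taken
from~\cite{BS}: the Hopf loop has index $n$, and the Hamiltonian $1$ generates
$e^{it}$. The second means that Hamiltonian vector fields on $M$ are taken
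with respect to the multiple of $\omega$ which pulls back to $d\alpha$, and so
gives a line area $2\pi$. If they are taken with respect to the form of area
$\pi$, the Hamiltonian of each path is halved, and $2\pi$ becomes $\pi$ in the
formula.

\subsection{Other proofs of the Calabi property}

Ben Simon~\cite{BS} perturbs $h$ so that it has finitely many fixed points,
replaces $\{f_t\}$ by $\{hf_t\}$, and computes the index of the lifted path by
two successive homotopies. Borman and Zapolsky
\cite[Proposition~1.2 and Theorem~1.19]{BZ} found a shorter proof, the
simplest one known to us. They show that $m$ vanishes on contact isotopies
with displaceable support, and then split off the rotation in~\eqref{lift},
since a homogeneous quasimorphism is additive on commuting elements. Granja,
Karshon, Pabiniak and Sandon~\cite{GKPS} extend the vanishing property to lens
spaces.

Beyond the construction of $\mu$ and its value on Hopf loops, these proofs
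rest on three facts:
\begin{enumerate}
\item the index is constant along paths which avoid the discriminant;
\item the displacing map can be put in general position;
\item Givental's inequality, which bounds $|\mu(gg')-\mu(g)-\mu(g')|$.
\end{enumerate}
The third is by far the deepest. It depends on the additivity of a
cohomological index under equivariant joins, to which an appendix
of~\cite{GKPS} is devoted.

We dispense with the second and third facts. In place of the first we use a
sign rule, Lemma~\ref{sign}, which contains it as a special case and which we
prove directly from the definition. The theorem then follows by applying the
rule to one explicit path.

The ingredients have precedents. The observation that $f_th$ has no fixed
points in $U$ is classical; see Ostrover~\cite{O}, and Entov and
Polterovich~\cite{EP}, who use it for their Floer-theoretic Calabi
quasimorphism. Correcting a path by Reeb rotations is a device of~\cite{BS}.
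The sign rule expresses Givental's co-orientation of the discriminant. It is
the nonlinear form of the crossing rule of~\cite{RS}, and it localizes the
usual monotonicity of generating functions along positive
paths~\cite{G,T,GKPS}. What we add is the choice of the path~\eqref{path},
for which this rule alone suffices.

\section{Preliminaries on the nonlinear Maslov index}\label{prelim}

We recall the definition in the form given in \cite[Sections~2--4]{GKPS}; a
summary is in \cite[Section~2]{AAS}. Let $\{g_t\}$ be a smooth path in
$\mathcal{C}$ with $g_0=\mathbf 1$ and Hamiltonian $K_t$. Write
$g_t^*\alpha=e^{\kappa_t}\alpha$ and set
$$\Phi_t(rx)=re^{-\kappa_t(x)/2}g_t(x),\qquad r\geq0,\ x\in S^{2n-1}.$$
In polar coordinates $\lambda=r^2\alpha$. Hence, away from the origin,
$\Phi_t$ preserves $\lambda$ and its generating vector field $X_t$ satisfies
$\lambda(X_t)(rx)=r^2K_t(x)$.

To the path one associates \emph{generating functions} $S_t(w)$, where
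$w=(q,\nu)\in\mathbb{C}^n\times\mathbb{R}^N$
\cite[Proposition~2.14]{GKPS}. We need only their defining properties:
\begin{itemize}
\item $S_t$ is even and homogeneous of degree $2$, and
$(t,w)\mapsto S_t(w)$ is $C^1$ with locally Lipschitz differential.
\item Let $\Sigma_t=\{\partial_\nu S_t=0\}$. If $0\neq w\in\Sigma_t$, then $S$
is smooth near $(t,w)$ and $\partial_\nu S_t$ is a submersion at $w$.
\item The map $w\mapsto(q,\eta)=(q,\partial_qS_t(w))$ takes $\Sigma_t$
bijectively onto the set of points
\begin{equation}\label{graph}
(q,\eta)=\Big(\frac{z+Z}{2},\,i(z-Z)\Big),\qquad
z\in\mathbb{C}^n,\quad Z=\Phi_t(z).
\end{equation}
\end{itemize}
The restriction of $S_t$ to the unit sphere descends to a function $s_t$ on a
real projective space $P$. For a closed set $A\subset P$, let $\ind A$ be the
rank of the restriction map
$\check H^*(P;\mathbb{Z}_2)\to\check H^*(A;\mathbb{Z}_2)$. This number is
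evidently monotone under inclusion and invariant under homeomorphisms of $P$.
The nonlinear Maslov index of the path up to time $t$ is
$$\mu(t)=\tfrac12\,(\ind A_0-\ind A_t),\qquad A_t=\{s_t\leq0\}.$$
The factor $\frac12$ converts the normalization of~\cite{GKPS} into that
of~\cite{BS}. The only result about $\mu$ that we quote says that it is well
defined and normalized as announced.

\begin{theorem}[\cite{G}; {\cite[Theorem~1.2]{GKPS}}]\label{basic}
The index of a path starting at $\mathbf 1$ depends only on its homotopy class
with fixed endpoints. For every $k\in\mathbb{Z}$ the loop
$\{e^{2\pi ikt}\}_{t\in[0,1]}$ has index $nk$.
\end{theorem}

\subsection{The sign rule}

\begin{lemma}\label{sign}
Suppose that for every $t\in[a,b]$ the Hamiltonian $K_t$ is positive at all
fixed points of $g_t$. Then $\mu(b)\geq\mu(a)$. If instead it is negative at
all these points, then $\mu(b)\leq\mu(a)$.
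\end{lemma}

\begin{proof}
Consider the positive case. We first show that $\partial_ts_t>0$ at every
critical point of $s_t$ on the level $0$.

By homogeneity, such a point at time $t_0$ comes from a critical point
$w_0\neq0$ of $S_{t_0}$. The implicit function theorem gives a smooth curve
$w(t)\in\Sigma_t$ with $w(t_0)=w_0$. Let $q,\eta,z,Z$ be the corresponding
smooth curves in~\eqref{graph}. At $t_0$ we have $\eta=0$, so $q=z=Z\neq0$
and $z/|z|$ is a fixed point of $g_{t_0}$. Euler's identity reads
$2S_t(w(t))=\langle\eta(t),q(t)\rangle$. Differentiating it at $t_0$ gives
$$2\,\partial_tS_t(w_0)=\langle\dot\eta,q\rangle=\lambda_z(\dot Z-\dot z)
=\lambda_z(X_{t_0})=|z|^2K_{t_0}(z/|z|)>0.$$
The third equality holds because $\dot Z=X_{t_0}+d\Phi_{t_0}(\dot z)$, and
$\Phi_{t_0}$ fixes $z$ and preserves $\lambda$.

It follows that $\nabla s_t$ does not vanish on the compact subset
$\{s_t=0,\ \partial_ts_t\leq0\}$ of $[a,b]\times P$. So for a large constant
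$L$,
$$\partial_ts_t+L|\nabla s_t|^2>0\quad\text{wherever } s_t=0.$$
Let $\psi_t$ be the flow of the Lipschitz vector field $L\nabla s_t$, with
$\psi_a=\mathbf 1$. For each $y\in P$ the function $t\mapsto s_t(\psi_t(y))$
has positive derivative at each of its zeros. If it is positive at $a$, it
therefore stays positive. Thus $A_b\subset\psi_b(A_a)$, and
$\ind A_b\leq\ind A_a$.

In the negative case the same computation gives $\partial_ts_t<0$ at the
critical points on the level $0$, and we apply the preceding paragraph to
$s_{a+b-t}$.
\end{proof}

\noindent\textbf{Remark.} The fixed points may be arbitrarily degenerate.
Also, \cite{G} and \cite{T,GKPS} build their generating functions by different
recipes, but the proof does not depend on the recipe. Nor does it depend on
the linear symplectic coordinates~\eqref{graph} in which the diagonal becomes
$\{\eta=0\}$, since there $\langle\dot\eta,q\rangle$ is just the symplectic
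product of position and velocity.

\section{Proof of Theorem~\ref{main}}\label{proof}

\subsection{Step 1: the path}

Fix a Hamiltonian $H_s$, $s\in[0,1]$, whose flow $h_s$ ends at $h_1=h$. Fix
also a smooth function $\sigma:\mathbb{R}\to[0,1]$, supported in $(0,1)$ and
equal to $1$ on $[\frac13,\frac23]$. Put
$$B=\max|\sigma'|\cdot\max|H|.$$

Let $[f]\in\widetilde G_U$ be generated by $F_t$ with support in $U$, and
write
$$C=\int_0^1c(t)\,dt=-\frac{\Cal([f])}{\vol(M)}\,.$$
After reparametrizing time we may assume that $F_t=0$ for
$t\notin[\frac13,\frac23]$. For $t\leq0$ we set $F_t=0$, $c(t)=0$ and
$\hat f_t=\mathbf 1$.

Given an integer $k$, choose a smooth $\theta:[-1,1]\to\mathbb{R}$ with
$\theta(-1)=0$ and
$$\theta(t)=2\pi k+(C-2\pi k)\,t\quad\text{for }t\in[0,1].$$
Consider the path
\begin{equation}\label{path}
g_t=e^{i\theta(t)}\,\hat f_t\,\hat h_{\sigma(t)},\qquad t\in[-1,1],
\end{equation}
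and let $\mu(t)$ be the index of its restriction to $[-1,t]$. Deforming
$\sigma$ linearly to $0$ and $\theta$ linearly to $\int_0^tc$ keeps both
endpoints fixed and turns~\eqref{path} into~\eqref{lift}. On $[-1,0]$ the path
is $e^{i\theta(t)}$, with $\theta$ running from $0$ to $2\pi k$. Hence
Theorem~\ref{basic} gives
\begin{equation}\label{ends}
\mu(1)=\mu(\iota[f]),\qquad \mu(0)=nk.
\end{equation}

\subsection{Step 2: the sign at its fixed points}

For $t\in[0,1]$ the Hamiltonian of~\eqref{path} is the pullback by $p$ of
$$(C-2\pi k)+F_t+\sigma'(t)\,H_{\sigma(t)}\circ f_t^{-1}.$$
A fixed point of $g_t$ lies over a point $x\in M$ with
$f_th_{\sigma(t)}(x)=x$. At such a point $F_t(x)=0$. Otherwise we would have
$x\in U$ and $\sigma(t)=1$, and then $h(x)=f_t^{-1}(x)\in U$, contrary to
$h(U)\cap U=\varnothing$.

So at every fixed point of $g_t$ the Hamiltonian is within $B$ of $C-2\pi k$.
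Lemma~\ref{sign} on $[0,1]$, together with~\eqref{ends}, yields
\begin{align*}
\mu(\iota[f])&\geq nk\quad\text{if }\ 2\pi k<C-B,\\
\mu(\iota[f])&\leq nk\quad\text{if }\ 2\pi k>C+B.
\end{align*}

\subsection{Step 3: the limit}

Taking the largest admissible $k$ in the first line and the smallest in the
second, we obtain
$$\Big|\mu(\iota[f])-\frac{nC}{2\pi}\Big|\leq n+\frac{nB}{2\pi}\,.$$
The right-hand side does not depend on $[f]\in\widetilde G_U$. Apply the
estimate to $[f]^j$, for which $C$ is replaced by $jC$. Dividing by $j$ and
letting $j\to\infty$, we find
$$\iota^*m([f])=\frac{nC}{2\pi}=-\frac{n}{2\pi\vol(M)}\,\Cal([f])\,,$$
which proves the theorem. \qed

\end{document}
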